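\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Bergman kernels of non-analytic potentials]{On Bergman kernels when the K\"ahler potential is not everywhere analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a point where the K\"ahler potential is real analytic, the Bergman kernel of $L^k$ is known to have an expansion with an exponentially small remainder. We prove a version of this theorem that holds on all of $M\times M$ for every smooth positively curved metric. The remainder is controlled by the local radius of analyticity and by the Agmon distance that this radius defines, and the neighborhood of the diagonal carrying the expansion has optimal size up to a constant factor. It follows that Zelditch's conjecture, that exponential off-diagonal decay forces analyticity, is false on every polarized manifold. We also show that a generic smooth metric, although nowhere analytic, has exponential decay along a subsequence outside any given neighborhood of the diagonal.
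\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n$, and let $L\to M$ be a holomorphic line bundle with a smooth Hermitian metric $h$ of positive curvature. In a local frame $e_L$ put $|e_L|_h^2=e^{-\phi}$. The potential $\phi$ determines the K\"ahler form $\omega=\frac i2\partial\db\phi$ and the volume form $dV=\omega^n/n!$. Let $K_k(x,y)$ be the reproducing kernel of $H^0(M,L^k)$ for the inner product $(\cdot,\cdot)$ defined by $h^k$ and $dV$. By Catlin \cite{Ca} and Zelditch \cite{Ze},
\begin{equation}\label{CZ}
K_k(x,x)e^{-k\phi(x)}\sim\Big(\frac k\pi\Big)^n\sum_{m\ge0}\frac{b_m(x,\bar x)}{k^m},\qquad b_0=1.
\end{equation}

Suppose that $\phi$ is real analytic near $p$, and let $\psi(x,\bar y)$ be its polarization. Then there are a neighborhood $U$ of $p$ and constants $C,\delta>0$ such that
\begin{equation}\label{known}
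\Big|K_k(x,y)-\Big(\frac k\pi\Big)^ne^{k\psi(x,\bar y)}\sum_{m\le k/C}\frac{b_m(x,\bar y)}{k^m}\Big|_{h^k}=O(e^{-\delta k}),\qquad x,y\in U.
\end{equation}
This is due to Rouby--Sj\"ostrand--V\~u Ng\d{o}c \cite{RSN} and Deleporte \cite{De}. Simpler proofs were found by Hezari--Xu \cite{HX}, Charles \cite{Cha21} and Deleporte--Hitrik--Sj\"ostrand \cite{DHS}.

In the opposite direction, Zelditch conjectured that $K_k$ decays like $e^{-ck}$ away from the diagonal only if $h$ is analytic, and that decay along a sparse sequence of $k$ already implies this (see \cite{Ch13b}). Christ \cite{Ch13b} proved the conjecture for potentials on $\mathbb C^n$ that depend only on $\Real z$. To our knowledge the general case has remained open.

Our aim is to replace \eqref{known} by a global estimate valid for every smooth $h$, and to settle this conjecture. As background data we fix a K\"ahler metric on $M$, with distance $d$, and a finite cover by coordinate balls, each relatively compact in a chart with a frame of $L$. Let $Z\subset M$ be the closed set of points at which $\phi$ is not analytic.

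\begin{defn}
A $1$-Lipschitz function $r:M\to[0,1]$ is a \emph{scale of analyticity} for $h$, with constant $\Lambda$, if in each ball of the cover
\begin{equation}\label{scale}
\|\phi\|_{C^3}\le\Lambda,\qquad(\phi_{i\bar j})\ge\Lambda^{-1},\qquad r^{|\alpha|-2}|D^\alpha\phi|\le\Lambda^{|\alpha|}|\alpha|!\quad(|\alpha|\ge3).
\end{equation}
Its \emph{Agmon distance} $d_r(x,y)$ is the infimum of $\int r\,ds$ over all paths from $x$ to $y$.
\end{defn}

Every scale vanishes on $Z$, and every smooth $h$ has a scale that vanishes only there. Indeed, for a fixed large $\Lambda$ the supremum of all scales is a scale, and $(\eta-d(\cdot,p))_+$ is a scale if $p\notin Z$ and $\eta$ is small.

\begin{thm}\label{Main}
Let $r$ be a scale of analyticity for $h$ with constant $\Lambda$. There are positive constants $C_0,C,c$ and $\gamma\le1$, depending only on $\Lambda$ and the background data, with the following properties. On $\mathcal N=\{(x,y):d(x,y)<\gamma r(y)\}$ the polarizations $\psi(x,\bar y)$ and $b_m(x,\bar y)$ exist, and
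\begin{equation}\label{bm}
|b_m(x,\bar y)|\le C^m\,m!\,r(y)^{-2m}.
\end{equation}
Set $E_k=0$ outside $\mathcal N$, and on $\mathcal N$ set
\[
E_k(x,y)=\Big(\frac k\pi\Big)^ne^{k\psi(x,\bar y)}\sum_{0\le m\le kr(y)^2/C_0}\frac{b_m(x,\bar y)}{k^m}.
\]
Then for all $k\ge1$ and all $x,y\in M$,
\begin{equation}\label{global}
|K_k(x,y)-E_k(x,y)|_{h^k}\le Ck^n\exp\big(-ck\,[\,r(y)^2+d_r(x,y)\,]\big).
\end{equation}
On $\mathcal N$ we also have the relative estimate
\begin{equation}\label{relative}
|K_k(x,y)-E_k(x,y)|\le Ck^n\,|e^{k\psi(x,\bar y)}|\,e^{-ckr(y)^2}.
\end{equation}
\end{thm}

Restricting to $U=B(p,\gamma r(p)/3)$ gives \eqref{known}, with $\delta$ and $1/C$ proportional to $r(p)^2$. The next theorem shows that the width of $\mathcal N$ is optimal up to a constant factor. It is also a converse: $\phi$ is analytic at $p$ if and only if infinitely many $K_k$ are free of zeros in one neighborhood of $(p,p)$.

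\begin{thm}\label{Zeros}
Let $\varrho(p)$ be the supremum of those $R\in[0,1]$ for which infinitely many $K_k$ have no zero in $B(p,R)\times B(p,R)$. Then $\varrho$ is a scale of analyticity for $h$. Every scale $r$ satisfies $\gamma r/3\le\varrho$, with $\gamma$ as in Theorem \ref{Main}.
\end{thm}

The distance $d_r$ can separate points even when $r$ has zeros. This disproves Zelditch's conjecture for every $(M,L)$.

\begin{thm}\label{Decay}
\begin{itemize}
\item[(i)] For every smooth $h$, we have $|K_k(x,y)|_{h^k}=O(e^{-ck})$, with $c>0$, on each compact set of pairs $x\ne y$ that do not lie in a common connected component of $Z$.
\item[(ii)] Every compact totally disconnected subset of $M$ is the set $Z$ of some smooth positively curved metric on $L$. For such a metric, $K_k$ decays exponentially outside every neighborhood of the diagonal.
\item[(iii)] There is a smooth, positively curved, non-analytic metric on $L$ such that
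\[
|K_k(x,y)|_{h^k}\le Ck^ne^{-ck\,d(x,y)^2}\qquad\text{for all }k\ge1\text{ and }x,y\in M.
\]
\end{itemize}
\end{thm}

These metrics are still analytic on a dense open set. For subsequences, even that much regularity is unnecessary. Give the space of smooth positively curved metrics on $L$ the $C^\infty$ topology.

\begin{thm}\label{Generic}
There is a residual set of metrics $h$ that are nowhere analytic and satisfy
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\ \frac1k\log\sup_{d(x,y)\ge\delta}|K_k(x,y)|_{h^k}<0\qquad\text{for every }\delta>0.
\end{equation}
\end{thm}

Condition \eqref{liminf} is the hypothesis from which Christ deduces analyticity in the translation invariant case. The subsequence may depend on $\delta$, both there and here. We do not know whether exponential decay along the full sequence forces analyticity at some point. The main step toward Theorem \ref{Generic} is the following result.

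\begin{thm}\label{Perturb}
For every smooth positively curved $h$ and every $\delta>0$, there are $c>0$ and metrics $h_k\to h$ in $C^\infty$ such that, for large $k$, the $k$-th Bergman kernel of $h_k$ has pointwise norm less than $e^{-ck}$ on $\{d(x,y)\ge\delta\}$.
\end{thm}

Theorem \ref{Main} rests on the observation that a peak section approximately reproduces the value of a holomorphic section at a weighted maximum point (Section \ref{sec max}). The local symbol in Section \ref{sec symbol} is known in substance. We use the change of variables of \cite{BBS} and the integral equation of \cite{DHS}, and we obtain a linear recursion of the type found in \cite{Cha03,HX}. We include the construction because we need uniform constants. The idea of applying analytic estimates on small rescaled balls appears in \cite{Ch13a,HX18}. Part (i) of Theorem \ref{Decay} can also be deduced from \eqref{known} by a cutoff argument, but we have not seen it stated.

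For Theorem \ref{Perturb} we change the metric inside a ball while changing the kernel outside the ball only by an exponentially small amount (Section \ref{sec ball}). The tools are Moser's method \cite{Mo}, almost holomorphic phases \cite{MS}, and Sj\"ostrand's good contours \cite{Sj}.

We close with some related work. For smooth metrics the bound $Ck^ne^{-c\sqrt k\,d}$ is classical; see \cite{MM}. Christ found the optimal rate in that class \cite{Ch03,Ch13a}, and the toric case is studied in \cite{Ze16}. Bounds under global Gevrey and quasi-analytic hypotheses are proved in \cite{HX18}, together with the Gaussian bound for analytic metrics. For off-diagonal expansions see also \cite{HLX} and, in the Gevrey case, \cite{XX}.

\section{A reproducing property at maximum points}\label{sec max}

In this section and the next, $C$ and $c$ denote positive constants depending only on $\Lambda$ and the background data. We write $dm$ for Lebesgue measure and $w\cdot z=\sum w_jz_j$. Fix a radial function $\chi\in C_c^\infty(\{|w|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|w|\le\frac12$. Since $r$ is $1$-Lipschitz,
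\begin{equation}\label{dr}
d_r(x,y)\le r(y)d(x,y)+\tfrac12d(x,y)^2\le r(y)^2+d(x,y)^2.
\end{equation}

\subsection{Normal coordinates and peak sections}
Let $x\in M$. An affine change of one of the fixed charts and a change of frame give coordinates $w$ centered at $x$ in which
\[
\phi=|w|^2+O(|w|^3),\qquad dV=(1+O(|w|))\,dm .
\]
Fix a small $r_0$ such that these coordinates are defined, and $|\phi-|w|^2|\le|w|^2/10$, for $|w|\le r_0$.

Let $\kappa>0$ be a small number depending only on $n$. Multiplying $r$ by a small constant affects only the constants in Theorem \ref{Main}. By \eqref{scale} and Taylor's formula, we may therefore assume the following whenever $r=r(x)>0$. We have $4r\le r_0$, and $r(\cdot)$ lies between $r/2$ and $2r$ on $\{|w|\le4r\}$. The function $\Psi(w,z)=r^{-2}\psi(rw,rz)$ is holomorphic for $|w|,|z|<4$. After a further change of frame,
\begin{equation}\label{normal}
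\Psi(w,0)=\Psi(0,z)=0,\qquad\|\Psi-w\cdot z\|_{C^3}\le\kappa .
\end{equation}
We put $V=\det\Psi_{wz}=1+O(\kappa)$.

\begin{lemma}\label{Hormander}
For each $b>0$ there are $a,C,k_0>0$ with the following property. If $k\ge k_0$ and $f$ is a smooth section of $L^k$ with $|\db f|_{h^k}\le\eta\sqrt k\,e^{-bkd(\cdot,x)^2}$, then some $\tilde f\in H^0(M,L^k)$ satisfies
\[
|f-\tilde f|_{h^k}\le C\eta e^{-akd(\cdot,x)^2}.
\]
Moreover, for any smooth $f$ the Bergman projection $\Pi_kf$ satisfies $\sup|f-\Pi_kf|_{h^k}\le Ck^n\sup|\db f|_{h^k}$.
\end{lemma}

\begin{proof}
Choose a smooth function $q$ with $c\,d(\cdot,x)^2\le q\le b\,d(\cdot,x)^2$, so small in $C^2$ that $he^q$ has curvature at least $\omega/2$. We apply H\"ormander's estimate \cite{Ho,Dem} with the background K\"ahler metric. It gives $u$ with $\db u=\db f$ and
\[
\int|u|_{h^k}^2e^{kq}\,dV\le\frac Ck\int|\db f|_{h^k}^2e^{kq}\,dV\le C\eta^2k^{-n}.
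\]
On the ball $B$ of radius $k^{-1/2}$ about any point $p$, the function $k\phi$ is bounded in normal coordinates. The Bochner--Martinelli formula therefore gives
\[
|u(p)|_{h^k}\le Ck^{n/2}\|u\|_{L^2(B)}+Ck^{-1/2}\sup_B|\db u|_{h^k}.
\]
Since $kd(\cdot,x)^2\ge\frac12kd(p,x)^2-1$ on $B$, the section $\tilde f=f-u$ has the required bound. The last assertion follows in the same way with $q=0$.
\end{proof}

Let $A\ge1$ be a constant to be chosen. We set
\[
e_x=(k/\pi)^n\chi(w/R_x).
\]
Here $R_x=r(x)$, with the frame of \eqref{normal}, if $kr(x)^2\ge A$. Otherwise $R_x=r_0$, with the first frame. For large $k$ we have $kR_x^2\ge A$ in both cases. Lemma \ref{Hormander} gives holomorphic sections $\tilde e_x$ such that, with constants independent of $A$,
\begin{equation}\label{peak}
|e_x|_{h^k}+|\tilde e_x|_{h^k}\le Ck^ne^{-ckd(\cdot,x)^2},\qquad
|\tilde e_x-e_x|_{h^k}\le Ck^ne^{-ck(R_x^2+d(\cdot,x)^2)}.
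\end{equation}

\subsection{The weighted estimate}

\begin{prop}\label{Agmon}
There are $\eps_0,A,k_0>0$ such that the following holds for $0<\eps\le\eps_0$, $k\ge k_0$ and $y\in M$. If $s\in H^0(M,L^k)$ satisfies
\[
|(s,\tilde e_x)|\le e^{-3\eps k(r(y)^2+d(x,y)^2)}\qquad\text{for all }x\in M,
\]
then $|s(x)|_{h^k}\le2e^{-\eps kd_r(x,y)}$ for all $x\in M$.
\end{prop}

\begin{proof}
Assume $s\ne0$, and let $(x,x')\in M\times M$ maximize
\[
S(x,x')=|s(x)|_{h^k}\exp\big(\eps k\,[\,d_r(x',y)-d(x,x')^2\,]\big).
\]
It suffices to show that the maximum is at most $2$. Write $r=r(x)$. From $S(x,x')\ge S(x,x)$ and \eqref{dr} we get $d(x,x')\le2r$. Also by \eqref{dr},
\[
d_r(x',y)-d(x,x')^2\le d_r(x,y)+r^2\le3\big(r(y)^2+d(x,y)^2\big).
\]
So we only need $|s(x)|_{h^k}\le2|(s,\tilde e_x)|$ at this one point. By homogeneity we may take $s(x)=1$ in the frame defining $e_x$, and we shall prove that $|(s,\tilde e_x)-1|\le\frac12$.

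The inequality $S(w,x')\le S(x,x')$ reads
\begin{equation}\label{growth}
|s(w)|_{h^k}\le e^{\eps k(d(w,x')^2-d(x,x')^2)}\le e^{\eps k(2r^2+3d(w,x)^2)},\qquad w\in M.
\end{equation}
Since $r\le R_x$, this and \eqref{peak} give $|(s,\tilde e_x-e_x)|\le Ce^{-cA}$ if $\eps_0$ is small. It remains to estimate $(s,e_x)$.

\emph{Case 1: $kr^2<A$.} By \eqref{growth}, $|s(w)|\le e^{2A+2k|w|^2/3}$ for $|w|\le r_0$. The density of $e^{-k\phi}dV$ differs from $e^{-k|w|^2}$ by at most $C(|w|+k|w|^3)e^{-9k|w|^2/10}$. By the mean value property,
\[
(s,e_x)=\Big(\frac k\pi\Big)^n\int\chi(w/r_0)s(w)e^{-k|w|^2}dm+O(e^{2A}k^{-1/2})=1+O(e^{2A}k^{-1/2}).
\]

\emph{Case 2: $\lambda=kr^2\ge A$.} We rescale $w$ by $r$. The function $d(\cdot,x')^2$ has bounded Hessian near $x$, and its gradient at $x$ is $O(r)$. So the first inequality in \eqref{growth} provides $\xi\in\mathbb C^n$ with $|\xi|\le C\eps$ such that
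\[
s(w)=e^{\lambda\xi\cdot w}s_1(w),\qquad s_1(0)=1,\qquad|s_1(w)|\le e^{2\lambda|w|^2/3}\quad(|w|\le1).
\]
Thus
\[
(s,e_x)=\Big(\frac\lambda\pi\Big)^n\int\chi(w)G(w,\bar w)\,dm,\qquad G(w,z)=s_1(w)e^{-\lambda(\Psi(w,z)-\xi\cdot w)}V(w,z).
\]
By \eqref{normal} there is $a\in\mathbb C^n$ with $|a|\le C\eps$ and $\Psi_w(0,a)=\xi$. Since $G$ is holomorphic,
\[
\frac d{dt}\int\chi(w)G(w,\bar w+ta)\,dm=-\int(a\cdot\partial_{\bar w}\chi)\,G(w,\bar w+ta)\,dm .
\]
On the support of $d\chi$ we have $|w|\ge\frac12$. Hence the right side is $O(e^{-c\lambda})$ for $0\le t\le1$, if $\kappa$ and $\eps_0$ are small.

For $t=1$ the phase $\Psi(w,\bar w+a)-\xi\cdot w$ vanishes at $w=0$ together with its differential, because $\Psi(0,\cdot)=0$. By \eqref{normal} it equals $|w|^2+O(\kappa|w|^2)$. Therefore
\[
|G(w,\bar w+a)-s_1(w)e^{-\lambda|w|^2}|\le C_n\kappa\,(1+\lambda|w|^2)e^{-\lambda|w|^2/4}.
\]
The mean value property now gives $|(s,e_x)-1|\le C_n'\kappa+Ce^{-cA}$.

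We finish by choosing $\kappa$, $\eps_0$, $A$ and $k_0$, in this order.
\end{proof}

\section{Estimates on the coefficients and the remainder}\label{sec symbol}

\subsection{The local symbol}
Fix $y$ with $r(y)>0$, and work in the rescaled coordinates \eqref{normal} at $y$. Put $\lambda=kr(y)^2$.

\begin{lemma}\label{symbol}
There are holomorphic functions $\beta_m$ on $\{|x|<1\}$ with $\beta_0=1$ and $|\beta_m(x)|\le(4C_1m)^m$ for $|x|\le\frac12$, where $C_1=C_1(n)$, that have the following property. For each $\tau\in(0,\frac18]$ there are $C_0\ge8C_1$ and $\tau_1\in(0,\tau)$ such that the sum $\beta=\sum_{m\le\lambda/C_0}\beta_m\lambda^{-m}$ satisfies
\[
I(x):=\Big(\frac\lambda\pi\Big)^n\int_{|w-x|\le\tau}\beta(w)e^{-\lambda(\Psi(w,\bar w)-\Psi(x,\bar w))}V(w,\bar w)\,dm(w)=1+O(e^{-c\lambda})
\]
for $|x|\le\tau_1$ and $\lambda\ge C_0$. All constants depend only on $n$ and $\tau$.
\end{lemma}

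\begin{proof}
For $|x|,|u|\le1$ write
\[
\Psi(x+u,z)-\Psi(x,z)=u\cdot\zeta,\qquad\zeta=\int_0^1\Psi_w(x+tu,z)\,dt .
\]
By \eqref{normal}, $\zeta=0$ at $z=0$ and $\partial\zeta/\partial z=\mathrm{Id}+O(\kappa)$. So we may use $\zeta$ as a variable in place of $z$. The function $J(x,u,\zeta)=V(x+u,z)/\det(\partial\zeta/\partial z)$ is holomorphic and bounded by $2$ for $|\zeta|\le1$, and $J(x,0,\zeta)=1$. Define
\[
P_jf(x)=\frac1{j!}(\partial_u\cdot\partial_\zeta)^j\big(f(x+u)J(x,u,\zeta)\big)\Big|_{u=\zeta=0},\qquad
\beta_0=1,\quad\beta_m=-\sum_{j=1}^mP_j\beta_{m-j}.
\]
Then $P_0$ is the identity, and Cauchy's inequalities give
\[
|P_jf(x)|\le C_1^j\,j!\,\sigma^{-j}\sup_{|u|\le\sigma}|f(x+u)|\qquad(0<\sigma\le1).
\]
We claim that $|\beta_m(x)|\le\big(2C_1m/(1-|x|)\big)^m$. If this holds below $m$, the choice $\sigma=j(1-|x|)/m$ bounds $|P_j\beta_{m-j}(x)|$ by $2^{-j}\big(2C_1m/(1-|x|)\big)^m$. Summing over $j$ proves the claim. In particular $|\beta|\le2$ for $|x|\le\frac12$.

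Up to normalization, $I(x)$ is the integral of the closed form $\beta(x+u)Je^{-\lambda u\cdot\zeta}du\wedge d\zeta$ over a contour $\zeta=\bar u+O(|x|+\kappa|u|)$, $|u|\le\tau$. Deform this contour linearly to $\zeta=\bar u$. If $\tau_1$ is small, then $\Real u\cdot\zeta\ge\tau^2/2$ on $|u|=\tau$ throughout the deformation. By Stokes' theorem,
\[
I(x)=\Big(\frac\lambda\pi\Big)^n\int_{|u|\le\tau}\beta(x+u)J(x,u,\bar u)e^{-\lambda|u|^2}dm(u)+O(e^{-c\lambda}).
\]

The function $F_m=\beta_m(x+u)J$ is bounded by $B_m=2(4C_1m)^m$ for $|u|,|\zeta|\le\frac14$. So its homogeneous part of degree $j$ is at most $B_m(4|u|)^j$ at $(u,\bar u)$. It follows that $\mathbf 1_{|u|\le\tau}F_m(u,\bar u)$ differs from its Taylor polynomial of degree $2\ell-1$ by at most $2B_m(|u|/\tau)^{2\ell}$ on all of $\mathbb C^n$. Integrating gives
\[
\Big|\Big(\frac\lambda\pi\Big)^n\int_{|u|\le\tau}F_me^{-\lambda|u|^2}dm-\sum_{j<\ell}\lambda^{-j}P_j\beta_m(x)\Big|\le B_m(C\ell/\lambda)^\ell .
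\]
Let $N=\lfloor\lambda/C_0\rfloor$ and $\ell=N+1-m$. Multiply by $\lambda^{-m}$ and sum over $m\le N$. By the recursion the main terms add up to $1$. The errors add up to at most $(C_2(N+1)/\lambda)^{N+1}$, with $C_2=C_2(n,\tau)$. This is at most $e^{-\lambda/C_0}$ once $C_0\ge2eC_2$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Let $\tau$ be a small constant, specified below. For the moment define $b_m(\cdot,\bar y)$ to be $r(y)^{-2m}\beta_m$, read in the rescaled coordinates at $y$. Then \eqref{bm} holds, and
\begin{equation}\label{Egauss}
|E_k(x,y)|_{h^k}\le Ck^ne^{-ckd(x,y)^2}.
\end{equation}
The submean inequality gives $|K_k|_{h^k}\le Ck^n$, so we may assume $k\ge k_0$. Let $K_y=K_k(\cdot,y)$, using a unit frame at $y$. Then $(K_y,\tilde e_x)=\overline{\tilde e_x(y)}$.

Suppose first that $\lambda=kr(y)^2\le\max(4A,C_0)$. By \eqref{peak},
\[
|(K_y,\tilde e_x)|\le Ck^ne^{-ck(r(y)^2+d(x,y)^2)}.
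\]
Proposition \ref{Agmon} yields $|K_y(x)|_{h^k}\le Ck^ne^{-ckd_r(x,y)}$. With \eqref{Egauss} and \eqref{dr} this proves \eqref{global}. It also proves \eqref{relative}, since $|e^{k\psi(x,\bar y)}|_{h^k}\ge c$ on $\mathcal N$ for such $y$.

Now let $\lambda>\max(4A,C_0)$. In the rescaled coordinates at $y$ put
\[
f=(k/\pi)^n\chi(2w)\beta(w).
\]
By Lemma \ref{Hormander}, $f$ and a holomorphic section $\tilde f$ satisfy the same bounds \eqref{peak} as $e_y$ and $\tilde e_y$. We claim that
\begin{equation}\label{source}
|(K_y-\tilde f,\tilde e_x)|\le Ck^ne^{-ck(r(y)^2+d(x,y)^2)}\qquad\text{for all }x\in M.
\end{equation}
Both $(K_y,\tilde e_x)$ and $(\tilde f,\tilde e_x)$ are $O(k^ne^{-ckd(x,y)^2})$. This proves \eqref{source} outside the rescaled ball $|x|\le\tau_1$.

Inside that ball, $kr(x)^2\ge A$. Up to a unimodular factor, which we discard, $e_x$ is then a cutoff times $(k/\pi)^ne^{\lambda(\Psi(w,\bar x)-\Psi(x,\bar x)/2)}$. We take $\tau$ so small that this cutoff and $\chi(2w)$ both equal $1$ for $|w-x|\le\tau$. By \eqref{peak}, modulo $O(k^ne^{-c\lambda})$,
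\[
(K_y,\tilde e_x)\equiv(k/\pi)^ne^{-\lambda\Psi(x,\bar x)/2},\qquad
(\tilde f,\tilde e_x)\equiv(k/\pi)^ne^{-\lambda\Psi(x,\bar x)/2}I(x).
\]
So \eqref{source} follows from Lemma \ref{symbol}.

Apply Proposition \ref{Agmon} to a multiple of $K_y-\tilde f$, with $3\eps$ at most half the constant $c$ in \eqref{source}. Then replace $\tilde f$ by $f$, using \eqref{peak} and \eqref{dr}. We obtain
\[
|K_y(x)-f(x)|_{h^k}\le Ck^ne^{-c_1k(r(y)^2+d_r(x,y))}.
\]
Choose $\gamma$ so small that $d(x,y)<\gamma r(y)$ implies $\chi(2w)=1$ and $\phi(x)\le c_1r(y)^2$ in the present frame. On $\mathcal N$ we then have $f=E_k(\cdot,y)$, and both \eqref{global} and \eqref{relative} follow. Outside $\mathcal N$, \eqref{dr} gives $r(y)^2+d_r(x,y)\le Cd(x,y)^2$. So $f$ itself obeys the bound in \eqref{global} there.

Finally we identify the coefficients. By \eqref{relative} and Lemma \ref{symbol}, the function $(\pi/k)^ne^{-k\psi}K_k$ has the asymptotic expansion $\sum b_mk^{-m}$, locally uniformly on $\mathcal N$. This function is holomorphic in $(x,\bar y)$, so by induction each $b_m$ is too. On the diagonal the $b_m$ agree with those of \eqref{CZ}, by uniqueness of asymptotic expansions. \qed

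\section{Zeros and decay of the Bergman kernel}

\subsection{Proof of Theorem \ref{Zeros}}
If $x,y\in B(p,\gamma r(p)/3)$, then $r(y)\ge\frac23r(p)$ and $(x,y)\in\mathcal N$. By \eqref{relative}, $(\pi/k)^ne^{-k\psi}K_k\to1$ uniformly for such pairs. Hence $\varrho\ge\gamma r/3$.

The triangle inequality shows that $\varrho$ is $1$-Lipschitz. Suppose $\varrho(p)>0$. In a chart of the cover, let $B$ be the Euclidean ball about $p$ of radius $R=c\varrho(p)$, with $c$ so small that $B\subset B(p,\varrho(p)/2)$. Change the frame so that $\phi$ loses its affine part at $p$. Then $|\phi|\le CR^2$ on $B$.

Along a subsequence, $F_k=k^{-1}\log K_k(x,y)$ is holomorphic in $(x,\bar y)$ on $B\times B$, and we choose the branch that is real on the diagonal. By \eqref{CZ}, $F_k(x,x)\to\phi(x)$. By the Cauchy--Schwarz inequality, $\Real F_k\le CR^2+o(1)$. The Borel--Carath\'eodory inequality gives $|F_k|\le CR^2+o(1)$ on $\frac12B\times\frac12B$. By Montel's theorem, $\phi$ has a polarization bounded by $CR^2$ on this set. Cauchy's inequalities now give \eqref{scale} for $\varrho$, with a constant independent of $p$. \qed

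\subsection{Proof of Theorem \ref{Decay}}
By \eqref{global} and \eqref{Egauss},
\begin{equation}\label{min}
|K_k(x,y)|_{h^k}\le Ck^n\exp\big(-ck\min\{d(x,y)^2,d_r(x,y)\}\big).
\end{equation}

(i) Take a scale $r$ that vanishes only on $Z$. Since $d_r$ is continuous, it suffices to show that $d_r(x,y)>0$. The points $x$ and $y$ lie in different components of the compact set $Z\cup\{x,y\}$. So this set is a disjoint union of compact sets $Z_1\ni x$ and $Z_2\ni y$. Let $3\eta=d(Z_1,Z_2)$. Every path from $x$ to $y$ has length at least $\eta$ inside the compact set $\{\eta\le d(\cdot,Z_1)\le2\eta\}$, and $r$ has a positive minimum on that set.

(ii) Let $Z_0$ be the given set. A Kodaira embedding provides an analytic positively curved metric $h_0$ on $L$, and an analytic embedding $M\subset\mathbb R^N$. Choose a smooth $f_0\ge0$ on $\mathbb R^N$ that vanishes exactly on $Z_0$, to infinite order. Whitney's approximation theorem \cite{Wh} gives an analytic function $f$ on $\mathbb R^N\setminus Z_0$ such that
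\[
|D^\alpha(f-f_0)(x)|<f_0(x)/2\qquad\text{whenever }|\alpha|\le1/f_0(x).
\]
Extended by zero, $f$ is smooth, flat on $Z_0$, and positive elsewhere. As $Z_0$ has no interior in $M$, the function $f|_M$ is not analytic at any point of $Z_0$. Take $h=h_0e^{-tf}$ with $t>0$ small, and apply (i).

(iii) Fix $p\in M$, and let $q(x)=|x-p|^2$, computed in $\mathbb R^N$. Take $h=h_0\exp(-te^{-1/q})$ with $t>0$ small. This metric is smooth, and it is not analytic at $p$. On a complex ball of radius $c\,d(x,p)$ about $x\neq p$, the complexification of $q$ satisfies $|q-q(x)|\le q(x)/2$. Hence $|e^{-1/q}|\le Cd(x,p)^2$ on that ball. By Cauchy's inequalities, $r=\min\{1,d(\cdot,p)\}$ is a scale of analyticity.

Of any two points $x,y$, one lies at distance at least $d(x,y)/2$ from $p$. On the ball of radius $d(x,y)/4$ about that point we have $r\ge c\,d(x,y)$. Thus $d_r(x,y)\ge c\,d(x,y)^2$, and \eqref{min} applies. \qed

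\section{Changing the metric in a ball}\label{sec ball}

From now on $k$ is large, and \emph{negligible} means $O(e^{-ck})$ for some $c>0$ independent of $k$. Sections and kernels are measured in the $k$-th power of the relevant metric. Neighborhoods are independent of $k$, and we shrink them when necessary.

\subsection{Weights}
A smooth function is \emph{almost holomorphic} along a maximally totally real submanifold $\Sigma$ if its $\db$ vanishes to infinite order on $\Sigma$. Every smooth function on $\Sigma$ has such an extension, unique up to a function flat on $\Sigma$ \cite{MS}. If $E$ is flat on $\Sigma$ and $\theta>0$, then near $\Sigma$
\begin{equation}\label{flat}
k|E|e^{k|E|}=O(k^{-\infty})\,e^{k\theta\operatorname{dist}(\cdot,\Sigma)^2}.
\end{equation}

A \emph{weight} $W$ is a sequence of products of a Hermitian metric on $L^k$ and a volume form. It defines a norm $\|\cdot\|_W$ on sections and a Bergman kernel $K^W$. In a chart the integrand of $\|s\|_W^2$ is $|s|^2w\,dm$ for a positive function $w=w_k$. The transition factors of $w$ are squared moduli of holomorphic functions, so they extend holomorphically from the diagonal to $M\times\overline M$. For $X=(x,x')\in M\times\overline M$ write $d(X)=d(x,x')$.

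\begin{defn}
We call $W$ a \emph{$\theta$-weight for $h$} if its local densities $w$ extend smoothly, and compatibly with the transition factors, to a neighborhood of the diagonal in $M\times\overline M$, so that locally
\begin{equation}\label{weight}
e^{k\Phi}w=a+O(k^{-\infty})e^{k\theta d(X)^2},\qquad e^{k\Phi}\db w\ \text{ is negligible}.
\end{equation}
Here $\Phi$ is an almost holomorphic extension of $\phi$, the sequence $a=a_k$ is bounded in $C^\infty$, and $\Real a\ge c>0$ on the diagonal.
\end{defn}

Such a weight is comparable with $h^kdV$, uniformly in $k$. By \eqref{flat}, changing $\Phi$ at worst doubles $\theta$. A change of $w$ will be called negligible if it is so after multiplication by $e^{k\Phi}$. If $h$ is analytic, then $h^kdV$ is a $\theta$-weight for every $\theta>0$.

\begin{lemma}\label{tube}
Let $\Xi$ be a smooth $\mathbb C^n$-valued function near a closed ball $\overline B\subset\mathbb C^n$, with $\partial\Xi/\partial\bar z$ invertible. Let $G(z,\xi)$ be almost holomorphic along the graph of $\Xi$, let $\rho(z)$ be smooth and real, and let $\theta>0$. For small $c,\tau>0$ put
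\[
\varphi=-\Real G+\theta|\xi-\Xi(z)|^2-c\rho(z),\qquad\mathcal T=\{z\in B,\ |\xi-\Xi(z)|<\tau\}.
\]
If $|\db u|\le\eta e^{k\varphi}$ on $\mathcal T$, then there is a holomorphic $\tilde u$ with $|u-\tilde u|=O(k^{2n}\eta e^{k\varphi})$ on compact subsets of $\mathcal T$.
\end{lemma}

\begin{proof}
Along the graph, $|\xi-\Xi(z)|^2$ is strictly plurisubharmonic and the Levi form of $\Real G$ vanishes. So for small $c$ and $\tau$, the domain $\mathcal T$ is pseudoconvex and $\varphi$ is plurisubharmonic on it. Apply H\"ormander's estimate, followed by the Bochner--Martinelli formula on balls of radius $1/k$.
\end{proof}

Taking $\Xi(z)=\bar z$, $G=\Phi$ and $\rho=0$, we see that over any coordinate ball the function $w$ in \eqref{weight} becomes holomorphic after a negligible change.

\subsection{The local modification}

\begin{prop}\label{cloak}
There is $\kappa_1=\kappa_1(n)>0$ with the following property. Let $Q=\{|z|<1\}$ in a chart containing $\{|z|\le2\}$. Let $h$ and $h_1$ be positively curved metrics that agree outside $\{|z|\le\frac12\}$. Suppose that, for some frame and some $\mu>0$, both $\mu\phi$ and $\mu\phi_1$ lie within $\kappa_1$ of $|z|^2$ in $C^5(\{|z|\le2\})$.

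Then for each $\theta_1>0$ there is $\theta>0$ such that, for every $\theta$-weight $W$ for $h$, there is a $\theta_1$-weight $W_1$ for $h_1$ with $K^{W_1}-K^W$ negligible on $(M\setminus Q)\times(M\setminus Q)$.
\end{prop}

\begin{proof}
We shall construct $W_1$ together with an operator $B$ on $H^0(M,L^k)$ such that, up to negligible errors, $\|Bs\|_W=\|s\|_{W_1}$ and $Bs=s$ outside $Q$. Replacing $k$ by $k/\mu$ in the local formulas, we may assume $\mu=1$. We may also assume that $w$ is holomorphic over $\{|z|<\frac32\}$. The constants $C$ that multiply $\theta$ below are independent of $\theta$ and $W$.

\emph{Step 1: a generating function.} For $0\le\nu\le1$ let $\alpha_\nu=\Imag\partial\big(\phi_1+\nu(\phi-\phi_1)\big)$. The forms $d\alpha_\nu$ are symplectic. Define $U_\nu$ by $\iota_{U_\nu}d\alpha_\nu=-\partial_\nu\alpha_\nu$. This vector field is supported in $\{|z|\le\frac12\}$. Its flow $Y_\nu$ satisfies $\partial_\nu(Y_\nu^*\alpha_\nu)=d\,Y_\nu^*(\alpha_\nu(U_\nu))$. Put $Y=Y_1$. Integrating in $\nu$, we find a function $H$ supported in $\{|z|\le\frac12\}$ with
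\[
\partial\phi_1-Y^*\partial\phi=dH,\qquad2\Real H=\phi_1-\phi\circ Y.
\]

Let $\Xi(x)=(\partial_z\phi)(Y(x))$, and let $\Sigma$ be its graph. Then $Y-x$, $\Xi-\bar x$ and $H$ are $O(\kappa_1)$ in $C^2$. In particular $\Sigma$ is maximally totally real. The function $H+(Y-x)\cdot\Xi$ on $\Sigma$ has differential
\[
(\partial_z\phi_1-\Xi)\cdot dx+(Y-x)\cdot d\Xi.
\]
Let $g(z,\xi)$ be an almost holomorphic extension of this function that vanishes for $|z|\ge0.55$. Its $2$-jet along $\Sigma$ is $O(\kappa_1)$, and at $(x,\Xi(x))$ we have
\begin{equation}\label{gen}
g_z=\partial_z\phi_1-\Xi,\qquad g_\xi=Y-x,\qquad2\Real\big(g+(x-Y)\cdot\Xi\big)=\phi_1-\phi\circ Y.
\end{equation}

Apply Lemma \ref{tube} to $u=e^{-kg}$ and $G=g$, with $\rho\ge0$ equal to $0$ for $|z|\le0.55$ and to $1$ for $|z|\ge0.6$. By \eqref{flat} we get a holomorphic function $p$ near $\Sigma$ such that
\begin{equation}\label{p}
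p=e^{-kg}\big(1+O(k^{-\infty})e^{k\theta|\xi-\Xi(z)|^2}\big),\qquad p-1\text{ is negligible for }|z|\ge0.6 .
\end{equation}

\emph{Step 2: a family of contours.} We use independent variables $X=(z,z^*)$ and $T=(y,\xi,y^*,\xi^*)$, each entry in $\mathbb C^n$. The diagonal is $z^*=\bar z$. For a function $f$ write $f^*(\cdot)=\overline{f(\bar\cdot)}$. Put
\begin{align*}
F&=g(z,\xi)+(z-y)\cdot\xi+g^*(z^*,\xi^*)+(z^*-y^*)\cdot\xi^*+\Phi(y,y^*),\\
I&=p(z,\xi)\,p^*(z^*,\xi^*)\,e^{-k((z-y)\cdot\xi+(z^*-y^*)\cdot\xi^*)}\,w(y,y^*).
\end{align*}
For $x\in\overline Q$, $\bt=(t,t^*)\in\mathbb C^{2n}$ and $\sigma\in[0,1]$, define the point $\Gamma_\sigma(x,\bt)\in\mathbb C^{6n}$ by
\begin{align*}
z&=x+(1-\sigma)t,&y&=Y(x)-\sigma t,&\xi&=\Xi(x)+\bar t,\\
z^*&=\bar x+(1-\sigma)t^*,&y^*&=\overline{Y(x)}-\sigma t^*,&\xi^*&=\overline{\Xi(x)}+\overline{t^*}.
\end{align*}
The points with $\bt=0$ form a set $\mathcal C$ independent of $\sigma$. Along $\mathcal C$ the form $\db F$ is flat. Near $\mathcal C$ the function $I$ is holomorphic, and
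\begin{equation}\label{I}
I=e^{-kF}\big(a(y,y^*)+O(k^{-\infty})e^{Ck\theta\operatorname{dist}(\cdot,\mathcal C)^2}\big).
\end{equation}
By \eqref{gen}, on $\mathcal C$ we have
\[
F=\phi_1(x),\qquad\partial_TF=0,\qquad F_z=\partial_z\phi_1(x),\qquad F_{z^*}=\partial_{\bar z}\phi_1(x).
\]
So the left side of the following inequality vanishes on $\mathcal C$ together with its differential. We claim that on $\Gamma_\sigma$, for small $\bt$,
\begin{equation}\label{good}
\tfrac12\phi_1(z)+\tfrac12\phi_1(\overline{z^*})-\Real F\le-\tfrac14|\bt|^2 .
\end{equation}
In the model case $\phi=\phi_1=|z|^2$, $g=0$, the left side equals
\[
\big(\tfrac12(1-\sigma)^2-1\big)|\bt|^2-\sigma^2\Real t\cdot t^*\le-\tfrac12|\bt|^2.
\]
In general the Hessian differs from this one by $O(\kappa_1)$, which proves \eqref{good}.

We take $\theta$ so small that the exponential in the error term of \eqref{I} is at most $e^{k|\bt|^2/8}$ on these contours. From now on $|t|,|t^*|\le\tau$, where $\tau<0.1$ is small enough for all the preceding estimates.

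\emph{Step 3: the new weight.} Let $T(X)$ be an almost holomorphic extension of $(Y,\Xi,\overline Y,\overline\Xi)$ from the diagonal. We choose it so that its $y$ and $y^*$ entries equal $z$ and $z^*$ when $|z|\ge0.6$. Let $\ell(\bt)=(-t,\bar t,-t^*,\overline{t^*})$, and define
\[
w_1(X)=\Big(\frac k\pi\Big)^{2n}\int I\big(X,T(X)+\ell(\bt)\big)\,dm(\bt).
\]
The function $\Phi_1(X)=F(X,T(X))$ is an almost holomorphic extension of $\phi_1$. The function $(\partial_TF)(X,T(X))$ is almost holomorphic and vanishes on the diagonal, so it is flat there. Hence
\[
F\big(X,T(X)+\ell(\bt)\big)=\Phi_1(X)+E(X,\bt)+F_2(X,\bt),
\]
where $E$ is real-linear in $\bt$ and flat on the diagonal, and $F_2=O(|\bt|^2)$. In the model case $F_2=|\bt|^2+t\cdot t^*$, so in general $\Real F_2\ge|\bt|^2/4$. By \eqref{I} and \eqref{flat},
\[
e^{k\Phi_1}w_1=a_1+O(k^{-\infty})e^{Ck\theta d(X)^2},\qquad a_1=\Big(\frac k\pi\Big)^{2n}\int e^{-kF_2}a\,dm(\bt).
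\]
All $X$-derivatives of $F_2$ are $O(|\bt|^2)$, so $a_1$ is bounded in $C^\infty$. The normalized Gaussian integral of the model equals $1$. Thus on the diagonal
\[
a_1=(a\circ Y)(1+O(\kappa_1))+O(k^{-1/2}).
\]
Since $a$ is real there up to $O(k^{-\infty})$, we get $\Real a_1\ge c>0$.

As $I$ is holomorphic, $\db w_1$ is a combination, with bounded coefficients, of the integrals of $\partial_TI$. The range of $\ell$ is maximally totally real, so each component of $\partial_TI$ is a constant linear combination of real $\bt$-derivatives of the integrand. These integrate to boundary terms, on which $|\bt|\ge\tau$. Therefore $e^{k\Phi_1}\db w_1$ is negligible.

For $|z|\ge0.7$ we may replace $p$ and $p^*$ by $1$, by \eqref{p}. The integrand then becomes $e^{-k|\bt|^2}$ times a holomorphic function of $\bt$ whose value at $0$ is $w(X)$. By the mean value property, $w_1-w$ is negligible there.

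We glue $w_1$ to the extension of $W$ by a cutoff in $0.8\le|z|\le0.9$. We then average the result with its image under $f\mapsto f^*$, which makes it real on the diagonal. If $\theta$ is small enough, this defines a $\theta_1$-weight $W_1$ for $h_1$.

\emph{Step 4: the operator $B$.} Let $s\in H^0(M,L^k)$, normalized by $\sup|s|_{h_1^k}=1$. For $y=Y(x)\in Q$ put
\[
B_0s(y)=\Big(\frac k\pi\Big)^n\int_{|t|\le\tau}s(z)\,p(z,\xi)\,e^{-k(z-y)\cdot\xi}\,dm(t),\qquad z=x+t,\quad\xi=\Xi(x)+\bar t.
\]
By \eqref{p}, and by \eqref{good} with $\sigma=0$ and $t^*=\bar t$, the integrand is $O(e^{k\phi(y)/2-k|t|^2/8})$. So $|B_0s|_{h^k}$ is bounded. As in Step 3, $\db B_0s$ consists of boundary terms and is negligible, and the mean value property shows that $B_0s-s$ is negligible for $|y|\ge0.7$.

Let $\sigma\in C_c^\infty(Q)$ take values in $[0,1]$ and equal $1$ on $\{|z|\le0.8\}$. With $\Pi_k$ the Bergman projection of $h$, set
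\[
Bs=\Pi_k\big(s+\sigma(B_0s-s)\big).
\]
This is linear in $s$. By Lemma \ref{Hormander}, $Bs-B_0s$ is negligible on $Q$, and $Bs-s$ is negligible outside $Q$.

\emph{Step 5: comparison of norms.} Consider the closed holomorphic form
\[
\Theta=s(z)s^*(z^*)\,I\,\Omega,\qquad\Omega=c_k\,d(z-y)\wedge d\xi\wedge d(z^*-y^*)\wedge d\xi^*\wedge dz\wedge dz^* .
\]
Here $dz=dz_1\wedge\dots\wedge dz_n$, and similarly for the other factors. The constant $c_k$ is chosen so that $\Gamma_1$ pulls $\Omega$ back to $(k/\pi)^{2n}dm(\bt)\,dm(x)$. In $\Omega$ we may replace $dz\wedge dz^*$ by $dy\wedge dy^*$. Hence $\Gamma_0$ pulls it back to $(k/\pi)^{2n}dm(\bt)\,Y^*dm$, and
\[
\int_{\Gamma_0}\Theta=\int_Q|B_0s|^2w\,dm .
\]

Now let $\Gamma_\sigma$ be the contour defined with the function $\sigma=\sigma(x)$ of Step 4. The homotopy $\Gamma_{\nu\sigma}$, $0\le\nu\le1$, is stationary for $x$ near $\partial Q$. On the rest of the boundary we have $|\bt|\ge\tau$, so $\Theta$ is negligible there by \eqref{I} and \eqref{good}. By Stokes' theorem, $\int_{\Gamma_\sigma}\Theta-\int_{\Gamma_0}\Theta$ is negligible.

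The part of $\int_{\Gamma_\sigma}\Theta$ over $|x|\le0.8$ is $\int_{|x|\le0.8}|s|^2w_1\,dm$, by the definition of $w_1$. For $|x|\ge0.8$ we have $Y(x)=x$, and $\Omega$ pulls back to
\[
(k/\pi)^{2n}\big(1-t\cdot\partial_x\sigma-t^*\cdot\partial_{\bar x}\sigma\big)\,dm(\bt)\,dm(x).
\]
After replacing $p$ and $p^*$ by $1$, the integrand is again $e^{-k|\bt|^2}$ times a holomorphic function of $\bt$. So the $\bt$-integral is $|s(x)|^2w(x,\bar x)$, up to a negligible error.

We take real parts and add the integral over $M\setminus Q$. Since $\sup|s|_{h_1^k}\le Ck^{n/2}\|s\|_{W_1}$, we conclude that
\[
\|Bs\|_W^2=(1+O(e^{-ck}))\,\|s\|_{W_1}^2\qquad\text{uniformly in }s\in H^0(M,L^k).
\]
By polar decomposition, $B$ differs by an operator of negligible norm from a unitary map $U$ between these two Hilbert space structures on $H^0(M,L^k)$. Let $(s_j)$ be an orthonormal basis for $W_1$; it has $O(k^n)$ elements. Then
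\[
K^{W_1}(x,y)=\sum_js_j(x)\otimes\overline{s_j(y)},\qquad K^W(x,y)=\sum_jUs_j(x)\otimes\overline{Us_j(y)}.
\]
Outside $Q$ the differences $Us_j-s_j$ are uniformly negligible. This proves the proposition.
\end{proof}

\section{Generic smooth metrics}

We first show that weights come from metrics.

\begin{lemma}\label{realize}
If $W$ is a $\theta$-weight for $h$, then there are real functions $u_k$, bounded in $C^\infty(M)$, such that the $k$-th Bergman kernel of $h_k=he^{-u_k/k}$ differs negligibly from $K^W$.
\end{lemma}

\begin{proof}
Make $w$ holomorphic locally, by a negligible change. Cauchy's inequalities on balls of radius $1/k$ show that each derivative of $e^{k\phi}w$ along the diagonal grows at most polynomially in $k$. Since $e^{k\phi}w-a=O(k^{-\infty})$ on the diagonal, interpolation shows that $e^{k\phi}w$ is bounded in $C^\infty$. Taking real parts and using a partition of unity, we get
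\[
W=(1+O(e^{-ck}))\,e^{f_k}h^kdV,
\]
with $f_k$ bounded in $C^\infty(M)$. The first factor changes the kernel negligibly. It therefore suffices to solve $h_k^k\,dV_{h_k}=e^{f_k}h^kdV$, that is,
\begin{equation}\label{MA}
u=-f_k+\log\frac{(\omega+\frac i{2k}\partial\db u)^n}{\omega^n}.
\end{equation}

Iterate the right side $N$ times, starting from $-f_k$. This gives functions $u^{(N)}$, bounded in $C^\infty$, that solve \eqref{MA} up to $O(k^{-N})$ in every $C^m$ norm. The linearization at $u^{(N)}$ is $1-k^{-1}\Delta_k$, where $\Delta_k$ is the complex Laplacian of a K\"ahler metric that tends to $\omega$ in $C^\infty$. By the maximum principle, its inverse has norm at most $1$ on $C^0$. By the Schauder estimates, the inverse has norm $O(k^q)$ from $C^{m,1/2}$ to $C^{m+2,1/2}$, where $q$ depends only on $m$.

For $N>2q$, the contraction principle gives an exact solution within $O(k^{q-N})$ of $u^{(N)}$ in $C^{m+2,1/2}$. It is smooth by elliptic regularity. By the maximum principle, \eqref{MA} has only one solution with $\omega+\frac i{2k}\partial\db u>0$. So the solution does not depend on $m$, and it is bounded in $C^\infty$.
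\end{proof}

\subsection{Proof of Theorem \ref{Perturb}}
For small $R$, consider balls $Q_j=\{|w|<R\}$ in normal coordinates for $h$. We center them at the points of a maximal $cR$-separated set, with $c$ so small that the balls $\frac12Q_j$ cover $M$. The doubles $2Q_j$ have diameter at most $\eps=CR$, and each meets a bounded number of the others. So the balls can be divided into $\nu$ families, with $\nu$ independent of $R$, such that the doubles in each family are disjoint.

In the coordinates $z=w/R$ we have $R^{-2}\phi=|z|^2+O(R)$ in $C^5$. Fix $R$ so that this error is less than $\kappa_1/2$ and $(2\nu+1)\eps\le\delta$.

Number the balls family by family, and choose a partition of unity $\chi_j$ subordinate to the balls $\frac12Q_j$. Analytic functions are dense in $C^\infty(M)$. So we can write $h=h^{(0)}e^{-f}$, where $h^{(0)}$ is analytic and $f$ is as small in $C^5$ as we wish. Put
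\[
h^{(j)}=h^{(0)}e^{-(\chi_1+\dots+\chi_j)f}.
\]
For small $f$, Proposition \ref{cloak} applies to each pair $h^{(j-1)},h^{(j)}$ in $Q_j$. Choose the parameters $\theta$ backward, starting from the last ball. The usual weight of $h^{(0)}$ is a $\theta$-weight for every $\theta$, so we obtain a weight for each $h^{(j)}$ in turn. The last of these metrics is $h$.

Say that a weight has \emph{range} $D$ if its kernel is negligible on $\{d(x,y)\ge D\}$. The initial weight has range $\eps$, by Theorem \ref{Decay}(i). We claim that each family increases the range by at most $2\eps$.

Let $D$ be the range before a given family is treated. Let $G$ be the union of its balls, and let $K$ be the kernel afterward. By Proposition \ref{cloak}, $K(x,y)$ is negligible if $x,y\notin G$ and $d(x,y)\ge D$.

Suppose that $x\in Q_j\subset G$, $y\notin G$ and $d(x,y)\ge D+\eps$. Then $y\notin2Q_j$, and $K_y=K(\cdot,y)$ is negligible on $2Q_j\setminus Q_j$. Take $\eta\in C_c^\infty(2Q_j)$ with $\eta\ge0$ and $\eta=1$ near $\overline{Q_j}$. Then $\db(\eta K_y)$ is negligible. By Lemma \ref{Hormander}, $\eta K_y=s+u$ with $s$ holomorphic and $u$ uniformly negligible. In the inner product defining $K$,
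\[
(\eta K_y,K_y)=s(y)+(u,K_y)=-u(y)+(u,K_y),
\]
and this is negligible. By the submean inequality, so is $K(x,y)$.

By symmetry, $K(x,y)$ is now negligible whenever $d(x,y)\ge D+\eps$ and at least one of the two points lies outside $G$. Repeating the last paragraph with $y$ arbitrary gives range $D+2\eps$, as claimed.

The final weight thus has range $(2\nu+1)\eps\le\delta$. Lemma \ref{realize} completes the proof, since $h_k^k$ and $h^k$ are uniformly comparable. \qed

\subsection{Proof of Theorem \ref{Generic}}
For positive rationals $\delta,c$ and $N\in\mathbb N$, let $\mathcal O(\delta,c,N)$ be the set of metrics for which some $k\ge N$ satisfies $|K_k|_{h^k}<e^{-ck}$ on $\{d\ge\delta\}$. Each $K_k$ depends continuously on $h$, so this set is open, and its boundary is nowhere dense.

Suppose that $h$ lies on none of these countably many boundaries, and fix a rational $\delta>0$. By Theorem \ref{Perturb}, there is a rational $c>0$ such that $h$ is in the closure of $\mathcal O(\delta,c,N)$ for every $N$. Hence $h\in\mathcal O(\delta,c,N)$ for every $N$, which gives \eqref{liminf}.

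Finally, fix $m\in\mathbb N$ and a ball from a countable base of coordinate balls. The metrics satisfying $|D^\alpha\phi|\le m^{|\alpha|+1}|\alpha|!$ on that ball for all $\alpha$ form a closed set. It has empty interior, as one sees by adding a small bump function. So the nowhere analytic metrics are residual as well. \qed

\end{document}
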